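\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bG}{\mathbf G}\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
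\newcommand{\cS}{\mathcal S}\newcommand{\E}{\mathrm E}\newcommand{\rP}{\mathrm P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[No eigenvalues outside the support: a short proof]
{A Short Proof That Noncentral Sample Covariance Matrices Have No Eigenvalues
Outside the Limiting Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bB_n=\frac1n(\bR_n+\bT_n^{1/2}\bX_n)(\bR_n+\bT_n^{1/2}\bX_n)^*$ be a
noncentral sample covariance matrix whose dimension is proportional to $n$.
Bai, Hu, Silverstein and Zhou showed, under a fourth moment condition, that a
closed interval inside a gap of the deterministic approximation to its spectral
distribution is almost surely free of eigenvalues for large $n$. We give a short
proof of this theorem under fewer assumptions. A single integration by parts
formula, tested against a matrix built from the derivative of the deterministic
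equivalent of the resolvent, bounds every moment of the resolvent in the gap.
The Stieltjes transform has to be approximated only to within $O(n^{-1/100})$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the information-plus-noise type matrix
\[
\bB_n=\frac1n(\bR_n+\bT_n^{1/2}\bX_n)(\bR_n+\bT_n^{1/2}\bX_n)^* .
\]
The $p\times n$ signal $\bR_n$ and the $p\times p$ nonnegative definite
covariance $\bT_n$ are nonrandom, and the entries $x_{ij}$ of the $p\times n$
matrix $\bX_n$ are independent, with $\E x_{ij}=0$ and $\E|x_{ij}|^2=1$. Put
$y_n=p/n$. When $\bR_n\bR_n^*/n$ and $\bT_n$ commute, let $H_n(u,t)$ be the
empirical distribution of their pairs of eigenvalues in a common eigenbasis.
Zhou, Bai and Hu \cite{ZBH} found the limiting spectral distribution $F^{y,H}$
of $\bB_n$ when $y_n\to y>0$ and $H_n\to H$. Its Stieltjes transform
$s(z)=\int(\lambda-z)^{-1}\,\mathrm dF^{y,H}(\lambda)$ and an auxiliary
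Stieltjes transform $g(z)$ are determined on $\mathbb C^+=\{\Im z>0\}$ by
\begin{equation}\label{eq:lsd}
\left\{
\begin{aligned}
s&=\int\frac{\mathrm dH(u,t)}{\frac{u}{1+yg}-(1+yst)z+t(1-y)},\\
g&=\int\frac{t\,\mathrm dH(u,t)}{\frac{u}{1+yg}-(1+yst)z+t(1-y)}.
\end{aligned}
\right.
\end{equation}

Convergence of the spectral distribution still allows $o(n)$ eigenvalues in a gap
of the support. Bai and Silverstein excluded them for $\bR_n=0$ in \cite{BS98} and
for $\bT_n=\sigma^2\bI$ in \cite{BS12}, and Bai, Hu, Silverstein and Zhou
\cite{BHSZ} did so for the present model. These proofs approximate the Stieltjes
transform of the spectral distribution of $\bB_n$ to within $o(1/(n\Im z))$, which
is fine enough to detect one eigenvalue. In \cite{BHSZ} this takes two rounds of
martingale estimates, a bound of order $1/n$ on the bias, the description of the
support in \cite{ZHBS}, and an extension of the Bai--Yin theorem on extreme
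eigenvalues. Zhuang, Zhang, Xu and Song \cite{ZZXS} allow noncommuting and
column-dependent covariances, for i.i.d.\ entries with $4+\varepsilon$ moments.

Two other methods give results of this kind. Local laws, proved for entries with
moments of all orders, rest on a stability analysis of the matrix Dyson equation
and on fine fluctuation estimates; see \cite{AEKN} and, for the present model near
regular edges, \cite{HHB}. Alternatively, after truncation one can interpolate to
a Gaussian matrix, following Brailovskaya and van Handel \cite{BvH} or the more
elementary argument of Tropp \cite{Tropp}, and interpolate again to a free
operator, following Bandeira, Boedihardjo and van Handel \cite{BBvH}. Both methods
give sharper quantitative information than we shall obtain.

The proof below needs no estimate at the scale $1/n$, no theorem on extreme
eigenvalues, no description of the support, and no Gaussian or free model. It
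establishes the following statement.

\begin{theorem}\label{th:main}
Assume that
\begin{enumerate}
\item[(a)] $[a,b]\subset(c,d)$ with $c>0$, and $(c,d)$ does not meet the support
of $F^{y_n,H_n}$ when $n$ is large;
\item[(b)] $\bX_n=(x_{ij})_{i\le p,\,j\le n}$ is taken from a double array of
independent real or complex variables with mean zero and variance one, and there
are a constant $K$ and a variable $X$ with $\E|X|^4<\infty$ such that, for all
$x>0$,
\[
\max_{j\le n}\frac1p\sum_{i=1}^p\rP(|x_{ij}|>x)\le K\rP(|X|>x),\qquad
\max_{i\le p}\frac1n\sum_{j=1}^n\rP(|x_{ij}|>x)\le K\rP(|X|>x);
\]
\item[(c)] $y_n\to y\in(0,\infty)$;
\item[(d)] the spectral norms $\|n^{-1/2}\bR_n\|$ and $\|\bT_n\|$ are bounded, and
$\bT_n$ commutes with $\bR_n\bR_n^*$.
\end{enumerate}
Then, with probability one, $\bB_n$ has an eigenvalue in $[a,b]$ for only finitely
many $n$.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{BHSZ}. There (a) is stated for
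$(1-y_n)I_{[0,\infty)}+y_nF^{y_n,H_n}$, which has the same support in
$(0,\infty)$. We do not need the further assumptions of that theorem: uniform
integrability of the $|x_{ij}|^2$, $\E x_{ij}^2=0$ in the complex case,
convergence of $H_n$, and a bound on $\int t^{-1}\mathrm dH$. Commutativity serves
only to define $H_n$. Without it the same proof applies, with the system
\eqref{eq:matrixsystem} in place of \eqref{eq:lsd}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. High moments of the resolvent are used to locate
the spectrum in \cite{BBvH}. Integration by parts for resolvents is classical
\cite{KKP}, and is applied to their powers in \cite{HK}. We carry it out by
resampling one entry, as in Stein's method; compare \cite{Tropp}. The concentration
argument of Section 3 is standard (see \cite{GL}), and Section 4 uses the device
of Haagerup and Thorbj{\o}rnsen \cite{HT} of absorbing an error into the spectral
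parameter. The step that appears to be new is the use of identity \eqref{eq:L} in
Section 5. It bounds the $m$th moment of the resolvent in a gap by the $(m-1)$st,
and replaces all the fine estimates.
\end{remark}

Section 2 truncates the entries, states the moment bound and proves the two
lemmas behind it. Sections 3 and 4 give rough estimates for the random and
nonrandom parts of the resolvent. The moment bound and Theorem \ref{th:main} are
proved in Section 5. The general results that we quote are stated in Section 6.

\section{Preliminary Results}

The constants $K$ and $K_m$ may change from line to line and do not depend on $n$
or on the point $x$ introduced below. Estimates are asserted for large $n$,
uniformly in $x$. Replacing $(\bR_n,\bT_n)$ by $(\kappa\bR_n,\kappa^2\bT_n)$
dilates both the spectrum and $F^{y_n,H_n}$ by $\kappa^2$, so we assume
$\|\bT_n\|\le1$. A \emph{line} of an array is a row or a column.

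We begin with truncation and centralization. Set
\[
\hat x_{ij}=x_{ij}I(|x_{ij}|\le n^{1/5}),\qquad
w_{ij}=n^{-1/2}(\hat x_{ij}-\E\hat x_{ij}),\qquad
\delta_{ij}=n^{-1}-\E|w_{ij}|^2 .
\]
The $w_{ij}$ are independent and centered, and $|w_{ij}|\le2n^{-3/10}$.

\begin{lemma}\label{lem:trunc}
The $\delta_{ij}$ are nonnegative and their line sums are at most $Kn^{-2/5}$.
Moreover, $\|n^{-1/2}\bX_n-(w_{ij})\|\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $f$ be nondecreasing and left continuous, with $f(0)=0$. Integrating (b) shows
that the sum of $\E f(|x_{ij}|)$ along a line of $\bX_n$ is at most
$Kn\E f(|X|)$. Put $\check x_{ij}=x_{ij}-\hat x_{ij}$. As $\E|X|^4<\infty$, the
line sums of $\E|\check x_{ij}|$ and of $\E|\check x_{ij}|^2$ are at most
$Kn^{2/5}$ and $Kn^{3/5}$, respectively. The first assertion follows from
$n\delta_{ij}=\E|\check x_{ij}|^2+|\E\check x_{ij}|^2$.

The matrix in the second assertion has entries
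$n^{-1/2}(\check x_{ij}-\E\check x_{ij})$, and the norm of a matrix is at most its
largest absolute line sum. So it suffices to show that the largest line sum of
$n^{-1/2}|\check x_{ij}|$ tends to zero almost surely. For $\nu=2^k$, take the
union of the index sets of the $\bX_n$ with $\nu\le n<2\nu$. It has at most $K\nu$
lines, each of which is a line of one of these matrices. Let $\Sigma$ be the sum,
along such a line, of
\[
\xi_{ij}=\min(1,\nu^{-1/2}|x_{ij}|)\,I(|x_{ij}|>\nu^{1/5}),
\]
and let $\Sigma_\nu$ be the largest of these sums. We have
$\E\Sigma\le K\nu^{-1/10}$. Applying Lemma \ref{lem:ros} to each line and adding,
\[
\E\Sigma_\nu^{20}\le K\nu^{-1}+K\nu^2\,\E\min(1,|X|^2/\nu)^{10}.
\]
This is summable in $k$, because
$\sum_{\nu=2^k}\nu^2\min(1,t/\nu)^{10}\le Kt^2$ for $t\ge0$. Hence
$\Sigma_\nu\to0$ almost surely. Once $\Sigma_\nu<1$, no $\xi_{ij}$ equals $1$, and
so $n^{-1/2}|\check x_{ij}|\le\xi_{ij}$ for all $\nu\le n<2\nu$.
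\end{proof}

We now pass to Hermitian matrices of order $p+n$. For these write
$\av{\bC}=n^{-1}\tr\bC$, $|\bC|=(\bC^*\bC)^{1/2}$ and
$\Im\bC=(\bC-\bC^*)/(2i)$. With $\mathbf e_i$ denoting coordinate vectors, put
\[
\ba_i=\begin{pmatrix}\bT_n^{1/2}\mathbf e_i\\0\end{pmatrix},\qquad
\bb_j=\begin{pmatrix}0\\ \mathbf e_j\end{pmatrix},\qquad
\bW_{ij}(w)=w\,\ba_i\bb_j^*+\bar w\,\bb_j\ba_i^*\qquad(i\le p,\ j\le n),
\]
\[
\bA=\frac1{\sqrt n}\begin{pmatrix}0&\bR_n\\ \bR_n^*&0\end{pmatrix},\qquad
\bW=\sum_{i,j}\bW_{ij}(w_{ij}),\qquad \bY=\bA+\bW .
\]
If each $w_{ij}$ is replaced by $n^{-1/2}x_{ij}$, the positive eigenvalues of
$\bY$ become the square roots of those of $\bB_n$. Fix $a',b'$ with
$\sqrt c<a'<\sqrt a\le\sqrt b<b'<\sqrt d$. By Lemma \ref{lem:trunc} and Weyl's
inequality, Theorem \ref{th:main} reduces to
\begin{equation}\label{eq:goal}
\rP(\bY\text{ has an eigenvalue in }[a',b']\text{ for infinitely many }n)=0 .
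\end{equation}
From now on
\[
x\in[a',b'],\qquad v=n^{-1/100},\qquad z=x+iv,\qquad \bG=(\bY-z\bI)^{-1},
\]
and
\[
\tau_k=\av{|\bG|^k}=\frac1n\sum_{l=1}^{p+n}|\lambda_l(\bY)-z|^{-k}.
\]
Note that $\|\bG\|\le1/v$, so $\tau_{k+1}\le\tau_k/v$ and $\tau_k\le Kv^{-k}$. An
eigenvalue within $v$ of $x$ makes $\tau_m\ge n^{-1}(2v)^{-m}$, which is a large
power of $n$ when $m$ is large. Our aim is therefore the following estimate.

\begin{theorem}\label{th:moment}
For every even $m\ge4$, $\ \sup_{x\in[a',b']}\E\tau_m\le K_m$.
\end{theorem}

The first of the two lemmas needed for it is deterministic. Define
\[
\bU=\sum_i\ba_i\ba_i^*=\begin{pmatrix}\bT_n&0\\0&0\end{pmatrix},\qquad
\bV=\sum_j\bb_j\bb_j^*=\begin{pmatrix}0&0\\0&\bI_n\end{pmatrix},\qquad
\cS[\bC]=\av{\bV\bC}\bU+\av{\bU\bC}\bV .
\]
The linear map $\cS$ preserves nonnegative definiteness, and
\begin{equation}\label{eq:S}
\av{\bC\,\cS[\bD]}=\av{\cS[\bC]\,\bD},\qquad \|\cS[\bC]\|\le\av{|\bC|}.
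\end{equation}
By Lemma \ref{lem:dyson}, for $\zeta\in\mathbb C^+$ the Dyson equation
\begin{equation}\label{eq:dyson}
(\bA-\zeta\bI-\cS[\bM])\,\bM=\bI
\end{equation}
has a unique solution $\bM(\zeta)$ with $\Im\bM(\zeta)>0$, and
$\bM(\zeta)=\int(\lambda-\zeta)^{-1}\Omega(\mathrm d\lambda)$ for a nonnegative
definite matrix measure $\Omega$ of total mass $\bI$.

\begin{lemma}\label{lem:gap}
The function $\bM$ extends analytically across $(\sqrt c,\sqrt d)$ and is
Hermitian there, and $\|\bM(z)-\bM(x)\|\le Kv$. Furthermore, there is a nonrandom
matrix $\bL=\bL(x)$ with $\|\bL\|\le K$ such that
\begin{equation}\label{eq:L}
\bL\,(\bA-x\bI-\cS[\bM(x)])-\cS[\bM(x)\bL]=\bI .
\end{equation}
\end{lemma}

\begin{proof}
We first relate $\Omega$ to $F^{y_n,H_n}$. Subscripts denote blocks of sizes $p$
and $n$. If $\Pi=\operatorname{diag}(\bI_p,-\bI_n)$, then
$-\Pi\bM(-\bar\zeta)^*\Pi$ solves \eqref{eq:dyson} and has positive imaginary
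part, so it equals $\bM(\zeta)$. Averaging the two resulting integral formulas for
$\bM_{11}$ gives
\[
\zeta^{-1}\bM_{11}(\zeta)=\int\frac{\Omega_{11}(\mathrm d\lambda)}{\lambda^2-\zeta^2}.
\]
Thus $s=(p\zeta)^{-1}\tr\bM_{11}$ and $g=(p\zeta)^{-1}\tr\bT_n\bM_{11}$, as
functions of $\zeta^2$, are Stieltjes transforms of finite measures on
$[0,\infty)$. With $\alpha=\av{\bV\bM}$ and $\beta=\av{\bU\bM}=y_n\zeta g$,
equation \eqref{eq:dyson} reads
\[
\bM^{-1}=\begin{pmatrix}-\zeta\bI_p-\alpha\bT_n&n^{-1/2}\bR_n\\
n^{-1/2}\bR_n^*&-(\zeta+\beta)\bI_n\end{pmatrix}.
\]
Subtracting the traces of $(\bM^{-1}\bM)_{11}=\bI_p$ and
$(\bM\bM^{-1})_{22}=\bI_n$, we get
\begin{equation}\label{eq:traces}
\tr\bM_{22}=\tr\bM_{11}+(p-n)/\zeta ,
\end{equation}
that is, $\zeta\alpha=y_n\zeta^2s+y_n-1$. The Schur complement formula for
$\bM_{11}$ now yields
\begin{equation}\label{eq:matrixsystem}
s=\frac1p\tr\bK^{-1},\quad g=\frac1p\tr\bT_n\bK^{-1},\quad
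\bK=\frac{\bR_n\bR_n^*/n}{1+y_ng}-\zeta^2(\bI_p+y_ns\bT_n)+(1-y_n)\bT_n .
\end{equation}
This is \eqref{eq:lsd} for $(y_n,H_n)$ at the point $\zeta^2$. It has only one
solution consisting of Stieltjes transforms. Indeed, at $\zeta^2=i\eta$ with
$\eta$ large, any two such solutions have $\|\bK^{-1}\|\le2/\eta$, so the
resolvent identity gives $\rho\le K\rho/\eta$ for
$\rho=\eta|s_1-s_2|+|g_1-g_2|$. They therefore agree there, and everywhere by
analyticity.

Hence $F^{y_n,H_n}$ is the image of $p^{-1}\tr\Omega_{11}$ under
$\lambda\mapsto\lambda^2$. By \eqref{eq:traces}, $\tr\Omega_{22}$ and
$\tr\Omega_{11}$ differ only at the origin. So (a) implies that $\tr\Omega$
vanishes on $(\sqrt c,\sqrt d)$, and then so does $\Omega$, being nonnegative
definite. The support of $\Omega$ thus stays a fixed distance from $[a',b']$. This
gives the assertions on $\bM$, as well as $\|\bM(x)\|+\|\bM'(x)\|\le K$.

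Finally, \eqref{eq:dyson} holds on $(\sqrt c,\sqrt d)$ by continuity.
Differentiating it at $x$ gives $\bM^{-1}\bM'=(\bI+\cS[\bM'])\bM$. Let $\bL$ be
this matrix. It is bounded, and
\[
\bL\bM^{-1}-\cS[\bM\bL]=(\bI+\cS[\bM'])-\cS[\bM']=\bI . \qedhere
\]
\end{proof}

The second lemma is the integration by parts formula. What matters is that its
error is small relative to $\E\tau_m$.

\begin{lemma}\label{lem:ibp}
Let $m\ge1$, let each of $\bG_1,\dots,\bG_m$ be $\bG$ or $\bG^*$, and put
$\bP_k=\bG_1\cdots\bG_k$ and $\bQ_k=\bG_k\cdots\bG_m$. For every nonrandom $\bC$
with $\|\bC\|\le1$,
\[
\Bigl|\E\av{\bC\bW\bP_m}+\sum_{k=1}^m\E\av{\bC\,\cS[\bP_k]\,\bQ_k}\Bigr|
\le K_mv^8\,\E\tau_m .
\]
\end{lemma}

\begin{proof}
For given $i,j$, let $\bx,\by$ range over the four vectors
$\ba_i,\bb_j,\bC\ba_i,\bC\bb_j$, which have norm at most one, and put
$\phi_{ij}(\ell)=\sum_{\bx}\bx^*|\bG|^\ell\bx$. If $\bD$ is a product of $k\le\ell$
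factors $\bG$ or $\bG^*$, the Cauchy--Schwarz and H\"older inequalities in an
eigenbasis of $\bY$ give
\[
|\bx^*\bD\by|\le(\bx^*|\bG|^k\bx)^{1/2}(\by^*|\bG|^k\by)^{1/2}
\le\phi_{ij}(\ell)^{k/\ell}.
\]
Call a product of such forms a \emph{monomial of degree $\ell$} if it contains
$\ell$ resolvents in all. Its modulus is then at most $\phi_{ij}(\ell)$. Since
$\bU+\bV\le\bI$, weights $\omega_{ij}\ge0$ with line sums at most $\omega$ satisfy
\begin{equation}\label{eq:weights}
\frac1n\sum_{i,j}\omega_{ij}\,\phi_{ij}(\ell)\le2\omega\tau_\ell .
\end{equation}

Let $w'$ be a copy of $w_{ij}$ independent of everything else, and put
$\bW'=\bW_{ij}(w')$ and $\Delta=\bW_{ij}(w'-w_{ij})$. Regard $\bP_m$ as a function
of $\bY$. Exchanging $w_{ij}$ and $w'$ gives
\[
\E\av{\bC\,\bW_{ij}(w_{ij})\,\bP_m(\bY)}=\E\av{\bC\,\bW'\,\bP_m(\bY+\Delta)} .
\]
The left sides add up to $\E\av{\bC\bW\bP_m}$. On the right we have
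$\|\Delta\|\le|w'-w_{ij}|\le4n^{-3/10}=o(v)$, so we may expand the $k$th resolvent
as $\sum_{r\ge0}(-\bG_k\Delta)^r\bG_k$. We group the terms by their order $r$ in
$\Delta$. The term of order zero has mean zero, because $\E w'=0$.

In order $r\ge2$ there are $\binom{m+r-1}{r}\le m^r$ matrix products. The trace of
each is a combination of $2^{r+1}$ monomials of degree $m+r$, with coefficients of
modulus at most $|w'|(4n^{-3/10})^r$. Now $w'$ is independent of $\bG$ and
$\E|w'|\le n^{-1/2}$. By \eqref{eq:weights} with $\omega_{ij}=n^{-1/2}$, these
orders contribute, after summation over $i,j$, at most
\[
K\sqrt n\sum_{r\ge2}\bigl(8mn^{-3/10}/v\bigr)^r\,\E\tau_m
\le K_mn^{-1/10}v^{-2}\,\E\tau_m=K_mv^8\,\E\tau_m .
\]

The term of order one is $-\sum_k\av{\bC\bW'\bP_k\Delta\bQ_k}$. The average of
$\bW'\bP_k\Delta$ over $w'$ equals
\begin{multline*}
(n^{-1}-\delta_{ij})\bigl\{(\bb_j^*\bP_k\bb_j)\,\ba_i\ba_i^*
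+(\ba_i^*\bP_k\ba_i)\,\bb_j\bb_j^*\bigr\}\\
+(\E w_{ij}^2)(\bb_j^*\bP_k\ba_i)\,\ba_i\bb_j^*
+(\E\bar w_{ij}^2)(\ba_i^*\bP_k\bb_j)\,\bb_j\ba_i^* .
\end{multline*}
Sum over $i,j$. The part with coefficient $n^{-1}$ is exactly $\cS[\bP_k]$. The
part with coefficient $\delta_{ij}$ produces monomials of degree $m+1$, and
contributes at most $Kn^{-2/5}\tau_{m+1}$ by \eqref{eq:weights} and
Lemma \ref{lem:trunc}. For the next part put $l=m+1-k$. By
$|\E w_{ij}^2|\le1/n$ and the Cauchy--Schwarz inequality, it contributes at most
\[
n^{-2}\sum_{i,j}|\bb_j^*\bP_k\ba_i|\,|\bb_j^*\bQ_k\bC\ba_i|
\le n^{-1}(\tau_{2k}\tau_{2l})^{1/2}\le Kn^{-1/2}\tau_{m+1}.
\]
To see the last inequality, suppose by symmetry that $k\ge l$, so that
$2k\ge m+1$. With $\theta=(n\tau_{m+1})^{1/(m+1)}\ge\|\bG\|$, we then have
$n\tau_{2k}\le\theta^{2k}$ and $\tau_{2l}\le K\theta^{2l}$. The part containing
$\E\bar w_{ij}^2$ obeys the same bound. Since
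$n^{-2/5}\tau_{m+1}\le v^8\tau_m$, the lemma follows.
\end{proof}

\section{Convergence of the Random Part}

Let $\bC$ be nonrandom with $\|\bC\|\le1$. The variable $\av{\bC\bG}$ is a function
of the $n$ independent columns of $(w_{ij})$. Changing one column changes $\bY$ by
a matrix of rank at most two. The change in $\bG$ then has rank at most two, by
the resolvent identity, and norm at most $2/v$. So $\av{\bC\bG}$ changes by at
most $4/(nv)$. Lemma \ref{lem:mcd}, applied to the real and imaginary parts, gives
\begin{equation}\label{eq:random}
\rP\bigl(|\av{\bC(\bG-\E\bG)}|>v^8\bigr)\le4\exp(-nv^{18}/16)\le e^{-\sqrt n}.
\end{equation}
Taking $\bC=\bU$ and $\bC=\bV$, and using $\|\bG\|\le1/v$ on the exceptional
events, we obtain
\begin{equation}\label{eq:Srandom}
\E\|\cS[\bG]-\cS[\E\bG]\|\le Kv^8 .
\end{equation}

\section{Convergence of the Nonrandom Part}

We show that, for every nonrandom $\bC$ with $\|\bC\|\le1$,
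\begin{equation}\label{eq:nonrandom}
|\av{\bC(\E\bG-\bM(x))}|\le Kv .
\end{equation}
Put $\bN=(\bA-z\bI-\cS[\E\bG])^{-1}$. Since $\Im(z\bI+\cS[\E\bG])\ge v\bI$, this
inverse exists, $\|\bN\|\le1/v$ and $\Im\bN>0$.

Lemma \ref{lem:ibp} with $m=1$ gives
$|\E\av{\bC(\bW+\cS[\bG])\bG}|\le Kv^7$. By \eqref{eq:Srandom}, this remains true
with $\cS[\E\bG]$ in place of $\cS[\bG]$. As $\bW\bG=\bI-(\bA-z\bI)\bG$, the result
is $|\av{\bC(\bI-\bN^{-1}\E\bG)}|\le Kv^7$. Replacing $\bC$ by $v\bC\bN$, we find
\begin{equation}\label{eq:N}
|\av{\bC(\bN-\E\bG)}|\le Kv^6 .
\end{equation}
In particular, $\Theta=\cS[\E\bG-\bN]$ has norm at most $Kv^6$. The definition of
$\bN$ can be written as
\[
\bN=\bigl(\bA-(z\bI+\Theta)-\cS[\bN]\bigr)^{-1}.
\]
By the uniqueness in Lemma \ref{lem:dyson}, $\bN=\bM(z\bI+\Theta)$, and
Lemma \ref{lem:lip} gives $\|\bN-\bM(z)\|\le Kv^4$. Together with \eqref{eq:N} and
$\|\bM(z)-\bM(x)\|\le Kv$, this proves \eqref{eq:nonrandom}.

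\section{Completing the Proof}

\begin{proof}[Proof of Theorem \ref{th:moment}]
Write $\bM=\bM(x)$, and consider the random counterpart of the left side of
\eqref{eq:L},
\[
\Lambda=\bL(\bA-x\bI-\cS[\bG])-\cS[\bG\bL]
=\bI-\bL\,\cS[\bG-\bM]-\cS[(\bG-\bM)\bL].
\]
By \eqref{eq:random} and \eqref{eq:nonrandom}, there is an event $\mathcal E$ of
probability at least $1-5e^{-\sqrt n}$ on which $|\av{\bC(\bG-\bM)}|\le Kv$ for
$\bC=\bI,\bU,\bV,\bL\bU,\bL\bV$. Since $\bM$ is Hermitian, on $\mathcal E$ we have
\begin{equation}\label{eq:good}
\|\Lambda-\bI\|\le Kv,\qquad
\tau_2=v^{-1}\Im\av{\bG}=v^{-1}\Im\av{\bG-\bM}\le K .
\end{equation}

Apply Lemma \ref{lem:ibp} with $\bC$ a constant multiple of $\bL$. Take half of
the $\bG_k$ equal to $\bG$, including $\bG_1$ and $\bG_m$, and the other half equal
to $\bG^*$. These matrices commute, so $\bP_m=\bQ_1=|\bG|^m$. The terms $k=1$ and
$k=m$ of the sum in the lemma are
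\[
\av{\bL\,\cS[\bG]\,|\bG|^m}\qquad\text{and}\qquad
\av{\bL\,\cS[|\bG|^m]\,\bG}=\av{\cS[\bG\bL]\,|\bG|^m},
\]
where we used \eqref{eq:S}. Writing $\bW=(\bY-x\bI)-(\bA-x\bI)$, we arrive at
\begin{equation}\label{eq:key}
\Bigl|\E\av{\Lambda|\bG|^m}-\E\av{\bL(\bY-x\bI)|\bG|^m}
-\sum_{k=2}^{m-1}\E\av{\bL\,\cS[\bP_k]\,\bQ_k}\Bigr|\le K_mv^8\,\E\tau_m .
\end{equation}
On $\mathcal E$, the first variable here is close to $\tau_m$ and the others are
of lower order:
\begin{align*}
|\av{\Lambda|\bG|^m}-\tau_m|&\le Kv\,\tau_m,\\
|\av{\bL(\bY-x\bI)|\bG|^m}|&\le K\tau_{m-1},\\
|\av{\bL\,\cS[\bP_k]\,\bQ_k}|&\le K\tau_k\tau_{m+1-k}\le K\tau_2\tau_{m-1}
\le K\tau_{m-1}\qquad(2\le k\le m-1).
\end{align*}
The first line follows from \eqref{eq:good}, and the second from
$|\lambda-x|\le|\lambda-z|$ for real $\lambda$. The third uses \eqref{eq:S}, the
convexity of $k\mapsto\log\tau_k$, and \eqref{eq:good}. Off $\mathcal E$ all these
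variables are at most $Kv^{-m-1}$, so that event contributes $o(1)$ to their
expectations. Thus \eqref{eq:key} yields
\[
\E\tau_m\le K_m\bigl(v\,\E\tau_m+\E\tau_{m-1}+1\bigr).
\]
For large $n$ we have $K_mv\le1/2$, and
$\E\tau_{m-1}\le K(\E\tau_m)^{1-1/m}$ by H\"older's inequality. The finite number
$\E\tau_m$ therefore satisfies $\E\tau_m\le K_m\{(\E\tau_m)^{1-1/m}+1\}$, and so
it is bounded uniformly in $n$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\bY$ has an eigenvalue in $[a',b']$, then $\tau_m\ge n^{-1}(2v)^{-m}$ for all
$x$ in a subinterval of $[a',b']$ of length $v$. By Markov's inequality and
Theorem \ref{th:moment},
\[
\rP(\bY\text{ has an eigenvalue in }[a',b'])
\le2^mnv^{m-1}\int_{a'}^{b'}\E\tau_m\,\mathrm dx\le K_mnv^{m-1}.
\]
For $m=402$ this is $O(n^{-3})$. The Borel--Cantelli lemma gives \eqref{eq:goal},
and with it the theorem.
\end{proof}

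\section{Mathematical Tools}

\begin{lemma}[Theorem 2.1 of \cite{HRS} and Proposition 2.1 of \cite{AEK}]
\label{lem:dyson}
Let $\bA$ be a Hermitian matrix. Let $\cS$ be a linear map on matrices of the same
order that preserves nonnegative definiteness and satisfies
$\tr(\bC\,\cS[\bD])=\tr(\cS[\bC]\,\bD)$.
\begin{enumerate}
\item[(i)] For every matrix $\bZ$ with $\Im\bZ>0$, the map
$\bM\mapsto(\bA-\bZ-\cS[\bM])^{-1}$ has exactly one fixed point $\bM(\bZ)$ with
$\Im\bM(\bZ)>0$. It is the limit of the iterates of this map started at $i\bI$.
\item[(ii)] There is a measure $\Omega$ on $\mathbb R$, with nonnegative definite
values and $\Omega(\mathbb R)=\bI$, such that
$\bM(\zeta):=\bM(\zeta\bI)=\int(\lambda-\zeta)^{-1}\Omega(\mathrm d\lambda)$ for
$\zeta\in\mathbb C^+$.
\end{enumerate}
\end{lemma}

In the notation of \cite{HRS}, part (i) is the case $W=-i\bM$,
$V=i(\bA-\bZ)-\varepsilon\bI$ and $\eta(W)=\cS[W]+\varepsilon\bI$, with
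$\varepsilon>0$ small.

\begin{lemma}\label{lem:lip}
In Lemma \ref{lem:dyson}, if $\Im z=v>0$ and $\|\Theta\|<v/2$, then
$\|\bM(z\bI+\Theta)-\bM(z)\|\le6\|\Theta\|/v^2$.
\end{lemma}

\begin{proof}
We may assume $\Theta\ne0$. On the disc $|t|<v/(2\|\Theta\|)$ we have
$\Im(z\bI+t\Theta)\ge(v/2)\bI$. The iterates in (i) for $\bZ=z\bI+t\Theta$ are
therefore holomorphic in $t$ and have norm at most $2/v$, and at most $1/v$ when
$t=0$. By Vitali's theorem, $\bM(z\bI+t\Theta)-\bM(z)$ is holomorphic on the disc.
It has norm at most $3/v$ and vanishes at $t=0$. Apply the Schwarz lemma at $t=1$.
\end{proof}

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:mcd}
Let $f$ be a real function of $n$ independent random vectors that changes by at
most $h$ when one of them is changed. Then
$\rP(|f-\E f|\ge t)\le2\exp(-2t^2/(nh^2))$ for $t>0$.
\end{lemma}

\begin{lemma}[Rosenthal \cite{Ros}]\label{lem:ros}
For independent nonnegative random variables $\xi_l$ and $r\ge1$,
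\[
\E\Bigl(\sum_l\xi_l\Bigr)^r\le
K_r\Bigl\{\Bigl(\sum_l\E\xi_l\Bigr)^r+\sum_l\E\xi_l^r\Bigr\},
\]
where $K_r$ depends only on $r$.
\end{lemma}

\end{document}
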